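\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{caution}[thm]{Caution}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
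\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\begin{document}

\title[Hearts as localizations]{Hearts as localizations: Realization and characterization of the associated cohomological functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe and Nakaoka constructed a cohomological functor from a triangulated category to the heart of any torsion pair. We show that, if the category comes from a stable $\infty$-category, this functor is an exact functor followed by the cohomology of a $t$-structure with the same heart, and that it is a localization of $\infty$-categories. The analogous statement holds for the extended heart of any $n$-cotorsion pair. These results follow from a necessary and sufficient condition, valid for every cohomological functor and every $n$, for the associated $n$-extended heart to be a localization. The condition is a form of rigidity, and involves no orthogonality and no functorial finiteness. For $n=1$, a part of the theory holds in every triangulated category, and applies to ideal torsion pairs.
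\end{abstract}

\maketitle

\section{Introduction}

The letter $\C$ denotes an essentially small triangulated category. Subcategories are full and closed under isomorphisms. We write $\X*\Y$ for the subcategory of those $C$ which lie in a distinguished triangle $X\to C\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$. For a cohomological functor $H$ on $\C$, we put $H^i(C)=H(C[i])$.

Recall that additive subcategories $\X,\Y$, closed under direct summands, form a \emph{torsion pair} if $\C(\X,\Y)=0$ and $\C=\X*\Y$. Nakaoka \cite{N} attached to such a pair an abelian category $\underline{\HH}$, its \emph{heart}. Abe and Nakaoka \cite[Theorem 5.7]{AN} then obtained a cohomological functor $H\colon\C\to\underline{\HH}$. It has two prototypes.
\begin{itemize}
\item For a $t$-structure, $H$ is the usual cohomology \cite{BBD}.
\item For a cluster tilting subcategory $\T$, it is the quotient functor $\C\to\C/\T$ \cite{KZ}.
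\end{itemize}

This theorem has been extended in several directions. Liu and Nakaoka \cite{LN} proved it for extriangulated categories. Ogawa \cite{O} obtained $H$ as a Gabriel--Zisman localization, and replaced the torsion pair by an extension-closed subcategory $\N$ with $\C=\N*\N[1]$. He also gave a converse for functorially finite $\N$. Mochizuki and Ogawa \cite{MO} enhanced $H$ in the algebraic case, using a dg quotient of an auxiliary dg category. Most recently, Mochizuki, Nakaoka and Ogawa \cite{MNO} constructed the extended heart of an $n$-cotorsion pair, described it as a localization of ordinary categories, and announced an enhanced version.

In this paper we lift $H$ to an exact functor whose target carries a $t$-structure, and we determine exactly which cohomological functors exhibit the hearts and extended hearts so obtained as localizations. The answer is given by the following notion.

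\begin{dfn}\label{DefRigid}
Let $H$ be a cohomological functor on $\C$, and let $n\ge1$. A morphism $p$ is a \emph{cover} if $H(p)$ is an epimorphism.
\begin{enumerate}
\item $H$ is \emph{$n$-rigid} if every $C\in\C$ has a cover $p\colon X\to C$ with $H^i(p)=0$ for $1\le i\le n$.
\item $H$ is \emph{strongly $n$-rigid} if every $C\in\C$ has a cover $X\to C$ with $H^i(X)=0$ for $1\le i\le n$.
\end{enumerate}
\end{dfn}

Every cohomological functor is a \emph{reduced} one followed by a faithful exact functor, so we may restrict our attention to reduced functors. This term, and the term \emph{lax epimorphism}, are explained in Section \ref{SecPre}.

\begin{thm}\label{ThmMain}
Let $\C$ be a small stable $\infty$-category, and let $H\colon\C\to\A$ be a reduced cohomological functor. There exist a stable $\infty$-category $\D$ with a $t$-structure whose heart is $\A$, and an exact functor $F\colon\C\to\D$ whose zeroth cohomology is $H$, such that for every $n\ge1$ the functor
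\[ Q_n=\tau^{\ge1-n}\tau^{\le0}F\colon\C\longrightarrow\D^{[1-n,0]} \]
has the following properties.
\begin{enumerate}
\item $Q_n$ is a lax epimorphism if and only if $\Ind(Q_n)$ is a localization, if and only if $H$ is $n$-rigid.
\item $Q_n$ is a localization if and only if $H$ is $n$-rigid and $Q_n$ induces a Gabriel--Zisman localization on homotopy categories.
\item $H$ is strongly $n$-rigid if and only if $Q_n$ is a localization and every morphism annihilated by $Q_n$ factors through an object annihilated by $Q_n$.
\end{enumerate}
\end{thm}

Note that $Q_1=H$. The functor of Abe and Nakaoka is reduced and strongly $1$-rigid. It is therefore the cohomology of an exact functor, and a localization of $\infty$-categories. More generally, the heart of every $n$-cotorsion pair is the $n$-extended heart of a $t$-structure, reached from $\C$ by such a localization (Theorem \ref{ThmCotorsion}). We also obtain a converse to the localization theorem of Buan and Marsh \cite{BM} (Corollary \ref{CorBM}). One might hope that $n$-rigidity alone makes $Q_n$ a localization. Example \ref{ExCounter} shows that this is false for every $n$.

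Without an enhancement we prove a $1$-categorical counterpart of the sufficiency in (1) for $n=1$ (Theorem \ref{ThmFrac}). It covers pairs of ideals, which lie outside the settings of \cite{AN} and \cite{O}. We do not know whether $F$ exists for a triangulated category with no enhancement, and we do not treat general extriangulated categories.

Some ingredients are adapted from earlier work. The category $\D$ is an ungraded variant of the derived $\infty$-category of a homology theory, due to Patchkoria and Pstr\k{a}gowski \cite{PP}, and Section \ref{SecNec} uses their comparison map $\tau$. A homotopical approach to the theorem of Buan and Marsh was given by Palu \cite{Pa}. The fractions in Theorem \ref{ThmFrac} resemble those in Krause's cohomological quotients \cite{Kr}. That abstract abelian $n$-truncated dg categories are extended hearts is shown in \cite[Theorem 5.4]{Pl}, following Stefanich. We do not use that result.

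\begin{caution}
From Section \ref{SecConstr} on, $\C$ is a small stable $\infty$-category. Triangles, equalities of morphisms and cohomological functors then refer to its homotopy category, while ``localization'' is meant in the $\infty$-categorical sense. Large categories are regarded as small in a larger universe.
\end{caution}

\section{Preliminaries}\label{SecPre}

Let $\Mod\C$ be the category of additive functors $\C^{\op}\to\mathrm{Ab}$, let $\md\C$ consist of the finitely presented ones, and put $h_C=\C(-,C)$. The subcategory $\md\C$ is closed under kernels, cokernels and extensions, and each of its objects is the image of a morphism between representable functors. By Freyd's theorem, a cohomological functor $H\colon\C\to\A$ extends to an exact functor $\overline H\colon\md\C\to\A$. We denote its kernel by $\mathcal S_H$.

\begin{dfn}
The \emph{reduction} of $H$ is the cohomological functor $\C\to\A_H=(\md\C)/\mathcal S_H$. We call $H$ \emph{reduced} if the induced faithful exact functor $\A_H\to\A$ is an equivalence.
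\end{dfn}

Whether $H(f)$ is zero, monic or epic does not change under reduction. Passing to Ind-categories, we extend $\overline H$ to an exact colimit-preserving functor $\Mod\C\to\Ind\A$.

\begin{lem}\label{LemLocal}
Let $M\in\Mod\C$ satisfy $\overline H(M)=0$. For any $m\in M(C)$, there is a cover $p\colon X\to C$ with $M(p)(m)=0$.
\end{lem}
\begin{proof}
Let $R$ be the kernel of $m\colon h_C\to M$. Then $\overline H(R)=H(C)$. Now $R$ is the directed union of the images of those $h_p$ with $M(p)(m)=0$, and $H(C)$ is compact in $\Ind\A$. Hence one of these $H(p)$ is epic.
\end{proof}

\begin{dfn}
Let $\N_n$ consist of the objects $C$ with $H^i(C)=0$ for $-n<i\le0$. Let $\Sigma_n$ consist of the morphisms $f$ for which $H^i(f)$ is invertible for $-n<i\le0$. We call $f$ a \emph{cofibration} if $H^1(f)$ is monic.
\end{dfn}

\begin{dfn}
A functor $Q\colon\C\to\B$ of $\infty$-categories is a \emph{lax epimorphism} if $Q^*\colon\Fun(\B,\E)\to\Fun(\C,\E)$ is fully faithful for every $\infty$-category $\E$. It is a \emph{localization} if, in addition, the essential image of $Q^*$ contains every functor inverting the morphisms inverted by $Q$.
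\end{dfn}

We shall use the following three results.

\begin{fact}[{\cite[Proposition 5.3, Theorem 5.7, Corollary 5.8]{AN}}]\label{FactAN}
Let $(\X,\Y)$ be a torsion pair. The associated functor $H\colon\C\to\underline{\HH}$ is cohomological, and annihilates $\X[1]$ and $\Y$. One has $H(C)=0$ if and only if every morphism from an object of $\X$ to $C$ factors through an object of $\X[1]$.
\end{fact}

\begin{fact}[{the dual of \cite[Theorem 7.6.15]{C}}]\label{FactCis}
Let $Q\colon\C\to\B$ be a functor between finitely cocomplete $\infty$-categories, and call the morphisms inverted by $Q$ weak equivalences. Suppose that $\C$ has a class of cofibrations, closed under composition and containing the equivalences and all morphisms from the initial object. Assume the following.
\begin{enumerate}
\item Cofibrations are stable under pushout, and so are the cofibrations which are weak equivalences.
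\item Every morphism is a cofibration followed by a weak equivalence.
\item $Q$ preserves the initial object and pushouts along cofibrations.
\item Every morphism $Q(C)\to M$ is equivalent, under $Q(C)$, to the image of a morphism $C\to C'$.
\end{enumerate}
Then $Q$ is a localization.
\end{fact}

\begin{fact}[{\cite[Lemma C.2.4.3]{SAG}}]\label{FactInd}
A $t$-structure on a small stable $\infty$-category $\D$ extends to a $t$-structure on $\Ind\D$ whose truncation functors preserve filtered colimits.
\end{fact}

It follows that $(\Ind\D)^{[a,b]}=\Ind(\D^{[a,b]})$, and that truncation in $\Ind\D$ preserves coproducts.

\section{Rigidity and fractions}

No enhancement is assumed in this section.

\begin{ex}\label{ExRigid}
$\ $
\begin{enumerate}
\item For a torsion pair, $H$ is strongly $1$-rigid. Indeed, in a triangle $X\to C\to Y\to X[1]$ we have $H(Y)=H^1(X)=0$. In general, $H$ is strongly $1$-rigid if and only if $\C=\N_1[-1]*\N_1$, which is the condition of \cite{O}.
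\item Let $\mathcal I,\mathcal J$ be ideals of $\C$ such that every $C$ lies in a triangle $X\overset{i}{\to}C\overset{j}{\to}Y\to X[1]$ with $i\in\mathcal I$ and $j\in\mathcal J$. Complete ideal torsion pairs (cf.\ \cite{BrM}) are examples, but we require no orthogonality. Divide $\md\C$ by the Serre subcategory generated by the images of the $h_f$ with $f\in\mathcal I[1]\cup\mathcal J$. The resulting cohomological functor is reduced and $1$-rigid.
\end{enumerate}
\end{ex}

\begin{lem}\label{LemDual}
$\ $
\begin{enumerate}
\item If $H$ is $n$-rigid, then every $C$ has a cofibration $j\colon C\to Y$ with $H^i(j)=0$ for $-n<i\le0$.
\item $H$ is strongly $n$-rigid if and only if every $C$ has a cofibration $C\to N$ with $N\in\N_n$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The morphism from $C$ to the cone of a cover as in Definition \ref{DefRigid}(1) is zero on $H^0$ and monic on $H^1,\dots,H^n$. Shifting, for any $m$, every object is the source of a morphism which is zero on $H^m$ and monic on $H^{m+1},\dots,H^{m+n}$. For $-n<m\le0$ this is a cofibration. Compose $n$ such morphisms, one for each $m$.

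(2) Assume that the cofibrations exist. Shifting, for any $d$, every object has a morphism which is monic on $H^d$, to some $N$ with $H^i(N)=0$ for $d-n\le i<d$. Put $X_0=C$. For $d=1,\dots,n$, let $X_d$ be the cocone of such a morphism with source $X_{d-1}$. Then $X_d\to X_{d-1}$ is a cover, it is invertible on $H^i$ for $1\le i<d$, and $H^d(X_d)=0$. Thus $X_n\to C$ is the required cover. The converse is, up to a shift, the same implication for $H^{\op}\colon\C^{\op}\to\A^{\op}$.
\end{proof}

\begin{lem}\label{LemImage}
Assume that $H$ is $1$-rigid. Let $f\colon X\to Y$ be a morphism, and put $M=\Img H(f)$. Then $f$ factors as $X\overset{e}{\to}E\overset{g}{\to}Y$, where $H(g)$ has image $M$ and $H(E)\to M$ is a split epimorphism. If $H$ is strongly $1$-rigid, we can arrange that $H(E)\to M$ is invertible.
\end{lem}
\begin{proof}
Take a triangle $K\overset{u}{\to}X\overset{f}{\to}Y\to K[1]$ and a cover $p\colon K'\to K$ with $H^1(p)=0$. Complete $up$ to a triangle $K'\to X\overset{e}{\to}E\to K'[1]$, and extend $(p,\id_X)$ to a morphism of triangles by $g\colon E\to Y$.

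The composite $H(E)\to H(Y)\to H^1(K)$ factors through $H^1(p)=0$, so $H(g)$ lands in $M$. Since $p$ is a cover, $\Ker H(e)=\Img H(u)=\Ker H(f)$. Hence $H(e)$ induces a section $M\to H(E)$ of $H(E)\to M$. If $H^1(K')=0$, then $H(e)$ is epic, and the section is invertible.
\end{proof}

\begin{rem}\label{RemReduced}
The functor $H$ of a torsion pair is reduced. Recall from \cite{AN} that $\underline{\HH}$ is an ideal quotient of a subcategory $\HH\subseteq\C$, on which $H$ is the quotient functor, and that every $C$ is joined to $\tau^+\tau^-(C)\in\HH$ by morphisms in $\Sigma_1$. By Lemma \ref{LemImage}, every object of $\A_H$ comes from $\C$, hence from $\HH$. So the faithful functor $\A_H\to\underline{\HH}$ is full and essentially surjective.
\end{rem}

\begin{thm}\label{ThmFrac}
Let $H\colon\C\to\A$ be reduced and $1$-rigid.
\begin{enumerate}
\item Every object of $\A$ is a direct summand of some $H(C)$.
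\item For any $\beta\colon H(B)\to H(C)$, there are $s\colon E\to B$ and $f\colon E\to C$ such that $H(s)$ is a split epimorphism and $\beta H(s)=H(f)$.
\item $H^*\colon\Fun(\A,\E)\to\Fun(\C,\E)$ is fully faithful for every ordinary category $\E$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Every object of $\A$ is the image of some $H(f)$, so Lemma \ref{LemImage} applies.

(2) Represent $\beta$ by a morphism $M'\to h_C/M''$ in $\md\C$, where $M'\subseteq h_B$ and $h_B/M',M''\in\mathcal S_H$. Choose an epimorphism $h_X\to M'$, and lift $h_X\to h_C/M''$ to $h_C$. We obtain a cover $p\colon X\to B$ and a morphism $g\colon X\to C$ with $\beta H(p)=H(g)$. The image of $H(X)\to H(B)\oplus H(C)$ is the graph of $\beta$. Lemma \ref{LemImage}, applied to $X\to B\oplus C$, gives $(s,f)\colon E\to B\oplus C$ as required.

(3) Let $G,G'\colon\A\to\E$ be functors, and let $\theta\colon GH\to G'H$ be a natural transformation. With the notation of (2),
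\[ \theta_C\circ G(\beta)\circ GH(s)=G'H(f)\circ\theta_E=G'(\beta)\circ\theta_B\circ GH(s). \]
Since $GH(s)$ is a split epimorphism, $\theta$ is natural on the full subcategory of objects $H(C)$. By (1), it extends uniquely to $\A$.
\end{proof}

\section{Construction of the $t$-structure}\label{SecConstr}

Let $F\colon\C\to\D$ be an exact functor to a stable $\infty$-category with a $t$-structure, whose cohomology functors we denote by $H^i_t$. Put
\[ H=H^0_tF,\qquad F_0=\tau^{\le0}F,\qquad \D_n=\D^{[1-n,0]},\qquad Q_n=\tau^{\ge1-n}F_0, \]
and let $\varepsilon\colon F_0\to F$ be the canonical morphism. The functor $Q_n$ inverts exactly the morphisms in $\Sigma_n$, and annihilates exactly the objects in $\N_n$.

\begin{dfn}
We call $F$ \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] For any $M\in\D^{\le0}$, there are $X\in\C$ and a morphism $F_0X\to M$ which is epic on $H^0_t$.
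\item[(A2)] For any $\varphi\colon F_0X\to FC$, there are a cover $p\colon X'\to X$ and a morphism $f\colon X'\to C$ with $\varphi\circ F_0(p)=F(f)\circ\varepsilon_{X'}$.
\end{enumerate}
\end{dfn}

Let $\PP$ be the stable $\infty$-category of additive functors from $\C^{\op}$ to spectra. It has the pointwise $t$-structure, with heart $\Mod\C$ and cohomology $G\mapsto\pi_{-i}G$. Let $\nu(C)\in\PP$ be the functor of mapping spectra into $C$, and put $y(C)=\tau^{\le0}\nu(C)$. Then $\nu$ is exact, $\pi_{-i}\nu(C)=h_{C[i]}$, and $\pi_0\Map(y(C),G)=(\pi_0G)(C)$.

\begin{prop}\label{PropExist}
For any reduced cohomological functor $H\colon\C\to\A$, there is an admissible $F\colon\C\to\D$ such that $\D$ is small, its heart is $\A$, and $H^0_tF\cong H$.
\end{prop}
\begin{proof}
Let $\PP'\subseteq\PP$ be the smallest stable subcategory which contains all $\nu(C)$ and is closed under truncation. It is essentially small, its objects have finitely presented homotopy groups, and its heart is $\md\C$. Let $\mathcal K\subseteq\PP'$ consist of the objects whose homotopy groups all lie in $\mathcal S_H$. Let $q\colon\PP'\to\D=\PP'/\mathcal K$ be the Verdier quotient \cite[Theorem I.3.3]{NS}, and put $F=q\nu$.

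Let $G\in\PP'^{\le0}$ and $G'\in\PP'^{\ge1}$. A morphism $qG\to qG'$ is given by a roof $G\leftarrow G''\to G'$ whose left arrow has cone in $\mathcal K$. Then $\tau^{\ge1}G''\in\mathcal K$, so we may replace $G''$ by $\tau^{\le0}G''$. Hence the morphism is zero. Thus the essential images of $\PP'^{\le0}$ and $\PP'^{\ge0}$ form a $t$-structure on $\D$, for which $q$ is $t$-exact.

The functor $q$ induces an essentially surjective functor from $\A=(\md\C)/\mathcal S_H$ to the heart of $\D$. It is faithful, since $\overline H\pi_0$ descends to $\D$ and gives a left inverse. It is full, since applying $H^0_t$ turns a roof between objects of $\md\C$ into a roof inside $\md\C$. So the heart is $\A$, and $H^0_tF\cong H$.

To show (A1), write $M=qG$ with $G\in\PP'^{\le0}$. An epimorphism $h_X\to\pi_0G$ gives the required morphism $y(X)\to G$.

To show (A2), write $\varphi=q(t)^{-1}q(x)$, where $x\colon y(X)\to G$, and $t\colon\nu(C)\to G$ has cone in $\mathcal K$. By Lemma \ref{LemLocal}, the image of $x$ in $(\pi_0\Cone t)(X)$ is annihilated by a cover $p\colon X'\to X$. Hence $x\circ y(p)$ lifts along $t$ to an element $f\in(\pi_0\nu(C))(X')=\C(X',C)$.
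\end{proof}

\section{Approximation and localization}

In this section $F$ is admissible, $H=H^0_tF$ is strongly $n$-rigid, and $Q=Q_n$.

\begin{lem}\label{LemApprox}
For any $M\in\D_n$ and any $\varphi\colon QC\to M$, there are a cofibration $j\colon C\to C'$ and an equivalence $\varphi'\colon QC'\to M$ with $\varphi'\circ Q(j)=\varphi$.
\end{lem}
\begin{proof}
Regard $\varphi$ as a morphism $F_0C\to M$. We construct cofibrations $C\to C_0\to\dots\to C_n$ and successive extensions $\varphi_i\colon F_0C_i\to M$ of $\varphi$, such that the fiber $\Phi_i$ of $\varphi_i$ lies in $\D^{\le-i}$. This suffices, since $\varphi_n$ then identifies $M$ with $\tau^{\ge1-n}F_0C_n$.

By (A1), choose $\psi\colon F_0X\to M$ epic on $H^0_t$, and put $C_0=C\oplus X$ and $\varphi_0=(\varphi,\psi)$.

Let $0\le i<n$. By (A1), choose a morphism $(F_0X)[i]\to\Phi_i$ which is epic on $H^{-i}_t$, and let $a\colon(F_0X)[i]\to F_0C_i$ be the composite. Use (A2) and then strong rigidity to replace $X$ by a cover. We may thus assume that $H^1(X)=\dots=H^n(X)=0$, and that there is $f\colon X[i]\to C_i$ with
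\[ \varepsilon_{C_i}\circ a=F(f)\circ\varepsilon_X[i]. \]
Put $C_{i+1}=\Cone f$. Since $H^1(X[i])=0$, the morphism $C_i\to C_{i+1}$ is a cofibration.

The commutative square above gives a morphism $\Cone a\to FC_{i+1}$ under $F_0C_i$. Its cone is the cone of a morphism
\[ (\tau^{\ge1}FX)[i]\longrightarrow\tau^{\ge1}FC_i. \]
We have $\tau^{\ge1}FX\in\D^{\ge n+1}$ and $i<n$, so this cone lies in $\D^{\ge1}$. As $\Cone a\in\D^{\le0}$, we obtain $\Cone a\simeq F_0C_{i+1}$ under $F_0C_i$. By the octahedral axiom, $\varphi_i$ extends to $\varphi_{i+1}\colon\Cone a\to M$ with fiber $\Cone((F_0X)[i]\to\Phi_i)$, which lies in $\D^{\le-i-1}$.
\end{proof}

\begin{prop}\label{PropLoc}
$\ $
\begin{enumerate}
\item $Q$ is a localization.
\item $Q(f)=0$ if and only if $f$ factors through an object of $\N_n$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The category $\D_n$ is reflective in $\D^{\le0}$, hence finitely cocomplete. We verify the hypotheses of Fact \ref{FactCis}. Take a triangle
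\[ L[-1]\overset{d}{\longrightarrow}A\overset{f}{\longrightarrow}B\longrightarrow L. \]
Then $f$ is a cofibration if and only if $H^1(d)=0$. It is a cofibration in $\Sigma_n$ if and only if $L\in\N_n$ and $H^{1-n}(d)=0$. A pushout along $A\to A'$ preserves $L$, and replaces $d$ by its composite with $A\to A'$. So both conditions are stable under pushout.

By Lemma \ref{LemDual}, there is a cofibration $A\to N$ with $N\in\N_n$. Then $A\to B\oplus N\to B$ is the required factorization of $f$.

The cone of $\Cone F_0(f)\to FL$ is the cone of $\tau^{\ge1}FA\to\tau^{\ge1}FB$. If $f$ is a cofibration, this lies in $\D^{\ge1}$, and so $\Cone F_0(f)\simeq F_0L$. The pushout of $f$ along $A\to A'$ is the cone of the cofibration $A\to B\oplus A'$. Hence $F_0$ preserves pushouts along cofibrations, and so does $Q$. The last hypothesis is Lemma \ref{LemApprox}.

(2) Suppose that $f\colon A\to B$ satisfies $Q(f)=0$. Take a cofibration $A\to N$ with $N\in\N_n$, and let $B\to P$ be its pushout along $f$. Then $QP$ is the cofiber in $\D_n$ of a zero morphism, so $QB\to QP$ has a retraction. Applying Lemma \ref{LemApprox} to this retraction, we obtain a cofibration $s\colon B\to P\to B'$ in $\Sigma_n$ such that $sf$ factors through a morphism $v\colon N\to B'$.

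By strong rigidity, shifted by $n$, some morphism from an object of $\N_n$ to $B'$ is epic on $H^{-n}$. Adding it to $v$, we may assume that $H^{-n}(v)$ is epic. Now $f$ factors through the pullback $P'$ of $s$ and $v$, which lies in a triangle $P'\to N\to L\to P'[1]$ with $L=\Cone s\in\N_n$. Since $H^{1-n}(s)$ is monic, the composite $H^{-n}(N)\to H^{-n}(B')\to H^{-n}(L)$ is epic. Hence $P'\in\N_n$. The converse is clear.
\end{proof}

\section{Necessity of rigidity}\label{SecNec}

Here $\D$ is small, and $F\colon\C\to\D$ is any exact functor, not necessarily admissible.

\begin{prop}\label{PropNec}
If $Q=Q_n$ is a lax epimorphism, then every $C\in\C$ has a cover $p\colon X\to C$ with $Q(p[n])=0$. In particular, $H$ is $n$-rigid.
\end{prop}
\begin{proof}
For a functor $\Phi\colon\C\to\Ind\D$, we write $G\mapsto G\otimes\Phi$ for its colimit-preserving extension to presheaves of spaces on $\C$. This preserves cofiber sequences in $\Phi$. We identify $\PP^{\le0}$ with the category of presheaves of spaces which preserve finite products \cite[\S C.1.5]{SAG}. Since $F_0$ is additive, the functor $-\otimes F_0\colon\PP^{\le0}\to(\Ind\D)^{\le0}$ preserves all colimits \cite[Proposition 5.5.8.15]{HTT}.

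\begin{claim}\label{ClaimFlat}
Let $G\in\PP^{\le0}$.
\begin{enumerate}
\item $H^0_t(G\otimes F_0)\cong\overline H(\pi_0G)$.
\item If $\pi_iG=0$ for all $i\ge n$, then $H^{-n}_t(G\otimes F_0)=0$.
\end{enumerate}
\end{claim}
\begin{proof}
Both sides of (1) preserve colimits in $G$, and they agree naturally on the objects $y(C)$.

For (2), by the finite Postnikov tower of $G$, it suffices to show that $H^{-i}_t(M\otimes F_0)=0$ for all $M\in\Mod\C$ and $i\ge1$. There is a cofiber sequence
\[ y(C[-1])[1]\longrightarrow y(C)\longrightarrow h_C, \]
whose first arrow is the comparison map given by the pushout square exhibiting $C$ as the suspension of $C[-1]$. The functor $-\otimes F_0$ sends it to the corresponding comparison map for $F_0$, which is $\tau^{\le-1}FC\to\tau^{\le0}FC$. Thus $h_C\otimes F_0\simeq H(C)$, and the assertion holds for direct sums of representable modules.

For general $M$, take an exact sequence $0\to M'\to P\to M\to0$ with $P$ such a sum. By (1) and the exactness of $\overline H$,
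\[ H^{-1}_t(M\otimes F_0)=\Ker\bigl(\overline H(M')\to\overline H(P)\bigr)=0. \]
Moreover $H^{-i-1}_t(M\otimes F_0)\cong H^{-i}_t(M'\otimes F_0)$ for $i\ge1$. We conclude by induction on $i$.
\end{proof}

Let $b\in\D_n$, and put $G=\Map(Q(-),b)$ and $G'=G\circ[n]$. These belong to $\PP^{\le0}$, and $\pi_iG=0$ for $i\ge n$. By hypothesis, restriction of presheaves along $Q$ is fully faithful. So the left Kan extension of $G$ along $Q$ is represented by $b$, and therefore $G\otimes Q\simeq b$.

The fiber of $F_0\to Q$ is $\tau^{\le-n}F=(F_0\circ[-n])[n]$, and $G\otimes(F_0\circ[-n])\simeq G'\otimes F_0$. We thus obtain a cofiber sequence
\[ (G'\otimes F_0)[n]\longrightarrow G\otimes F_0\longrightarrow b. \]
By Claim \ref{ClaimFlat}, it yields an exact sequence
\[ 0=H^{-n-1}_t(b)\longrightarrow\overline H(\pi_0G')\longrightarrow H^{-n}_t(G\otimes F_0)=0. \]
Hence $\overline H(\pi_0G')=0$. Now take $b=Q(C[n])$. By Lemma \ref{LemLocal}, the element $\id_b\in(\pi_0G')(C)$ is annihilated by a cover $p$. This means $Q(p[n])=0$, which implies $H^i(p)=0$ for $1\le i\le n$.
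\end{proof}

\section{Characterization of the localizations}

\begin{prop}\label{PropInd}
If $F$ is admissible and $H$ is $n$-rigid, then $\Ind(Q_n)$ is a localization.
\end{prop}
\begin{proof}
Put $\widehat F=\Ind(F)$ and $\widehat H=H^0_t\widehat F$. By Fact \ref{FactInd}, $\widehat H$ preserves coproducts and filtered colimits, and $\tau^{\ge1-n}\tau^{\le0}\widehat F=\Ind(Q_n)$. By Proposition \ref{PropLoc}, it suffices to show that $\widehat F$ is admissible and $\widehat H$ is strongly $n$-rigid.

For (A1), write $M$ as a filtered colimit of objects $M_\alpha\in\D^{\le0}$, and take the coproduct of the objects given by (A1) for the $M_\alpha$. For (A2), write $X$ and $C$ as filtered colimits of objects $X_\alpha$ and $C_\beta$ of $\C$. By compactness, the restriction of $\varphi$ to $F_0X_\alpha$ factors through some $FC_\beta$. Apply (A2) for $F$ to obtain covers $X'_\alpha\to X_\alpha$. Then $\bigoplus X'_\alpha\to X$ is the required cover.

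Let $C\in\Ind\C$ be the filtered colimit of objects $C_\alpha\in\C$. Choose cofibrations $j_\alpha\colon C_\alpha\to Y_\alpha$ as in Lemma \ref{LemDual}(1). Let $C\to C^{(1)}$ be the pushout of $\bigoplus j_\alpha$ along $\bigoplus C_\alpha\to C$. It is a cofibration. It is zero on $\widehat H^i$ for $-n<i\le0$, because $\bigoplus C_\alpha\to C$ is epic on every $\widehat H^i$. Repeat this construction, and let $N$ be the colimit of $C\to C^{(1)}\to C^{(2)}\to\cdots$. Since filtered colimits in the heart of $\Ind\D$ are exact, $C\to N$ is a cofibration. Also $\widehat H^i(N)=0$ for $-n<i\le0$. Now apply Lemma \ref{LemDual}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Take $F$ as in Proposition \ref{PropExist}, and put $Q=Q_n$.

(1) By Propositions \ref{PropNec} and \ref{PropInd}, it remains to show that $Q$ is a lax epimorphism if $\Ind(Q)$ is a localization. Embedding $\E$ fully faithfully in a larger category, we may assume that it has filtered colimits. The functor $\Fun(\Ind\D_n,\E)\to\Fun(\Ind\C,\E)$ is fully faithful. Its restriction to the functors preserving filtered colimits is $\Fun(\D_n,\E)\to\Fun(\C,\E)$.

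(2) The necessity follows from (1). Conversely, assume the two conditions, and factor $Q$ as $\C\to\C'=\C[\Sigma_n^{-1}]\overset{j}{\to}\D_n$. Then $j$ is an equivalence on homotopy categories. It is a lax epimorphism, since $Q$ and $\C\to\C'$ are. As $\Sigma_n$ is closed under direct sums, the zero object and the adjunctions between $\oplus$ and the diagonal descend to $\C'$ \cite[\S7.1]{C}. Hence $\C'$ and $j$ are additive.

Consider the adjunction $j_!\dashv j^*$ on additive presheaves of connective spectra. Since $j^*$ is fully faithful, the cofiber $R$ of any unit $G\to j^*j_!G$ satisfies $j_!R=0$. Since $j$ is an equivalence on homotopy categories, $j_!$ does not change $\pi_0$. It commutes with suspension, so it also preserves the lowest nonzero homotopy group. Thus $R=0$. Taking $G$ representable, we see that $j$ is fully faithful, and therefore an equivalence.

(3) One direction is Proposition \ref{PropLoc}. Conversely, Proposition \ref{PropNec} gives a cover $p\colon X\to C$ with $Q(p[n])=0$. By assumption, $p[n]$ factors through some $N\in\N_n$. Then $N[-n]\to C$ is a cover, and $H^i(N[-n])=0$ for $1\le i\le n$.
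\end{proof}

For $n=1$, reducedness need not be assumed.

\begin{cor}\label{CorOne}
A cohomological functor $H\colon\C\to\A$ is a localization of $\infty$-categories if and only if it is $1$-rigid and is a Gabriel--Zisman localization of the homotopy category.
\end{cor}
\begin{proof}
By Theorem \ref{ThmMain}(2), it suffices to show that a Gabriel--Zisman localization $H$ is reduced. Its reduction inverts $\Sigma_1$, hence is of the form $\sigma H$, where $\sigma\colon\A\to\A_H$ is a section of $\iota\colon\A_H\to\A$. Since $\iota$ is faithful and exact, $\sigma$ is exact. Every object of $\A_H$ is the image of some $\sigma H(f)$, so $\sigma$ is essentially surjective. Hence $\iota$ is an equivalence.
\end{proof}

The next statement lifts the localization theorem of \cite{BM} (see also \cite{Be}), and shows that its hypothesis then becomes necessary.

\begin{cor}\label{CorBM}
Let $\T\subseteq\C$ be a contravariantly finite additive subcategory. The functor $H\colon\C\to\md\T$, $C\mapsto\C(-,C)|_{\T}$, is a localization of $\infty$-categories if and only if $\C(\T,\T[1])=0$.
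\end{cor}
\begin{proof}
The restriction $\md\C\to\md\T$ is exact and has a fully faithful left adjoint, so $H$ is reduced. If $\C(\T,\T[1])=0$, right $\T$-approximations show that $H$ is strongly $1$-rigid. Conversely, any cover of $T\in\T$ splits, so $1$-rigidity forces $H^1(T)=0$. Apply Theorem \ref{ThmMain}.
\end{proof}

The following two examples show that neither condition in Corollary \ref{CorOne} can be omitted. Let $k$ be a field.

\begin{ex}
Let $\C=D^b(\md k[x]/(x^2))$ and $T=k$. The functor $\C(T,-)$ from the homotopy category to $\md k$ has the fully faithful left adjoint $V\mapsto V\otimes T$. So it is a Gabriel--Zisman localization. It is not $1$-rigid, since $\C(T,T[1])\ne0$.
\end{ex}

\begin{ex}\label{ExCounter}
We construct a reduced functor which is $n$-rigid for all $n$, but for which no $Q_n$ is essentially surjective.

Let $\D_f\subseteq D(k)$ consist of the complexes with finite-dimensional cohomology in each degree, and put $E=\bigoplus_{i\in\mathbb Z}k^2[i]$. We define small stable $\infty$-categories $\C_m$ and exact functors $G_m\colon\C_m\to\D_f$, starting from $\C_0=0$. Let $\C_{m+1}$ be the comma category of triples $(V,Z,\alpha)$, where $V$ is a perfect complex over $k$, $Z\in\C_m$, and $\alpha\colon V\to G_mZ$. Put
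\[ G_{m+1}(V,Z,\alpha)=\Cone(\alpha)\oplus(V\otimes E). \]
The functor $Z\mapsto(0,Z,0)$ embeds $\C_m$ in $\C_{m+1}$, and $G_{m+1}$ extends $G_m$. Let $G\colon\C\to\D_f$ be the union, and let $H$ be the reduction of $H^0G$. A nonzero object $C$ first appears as a triple with $V\ne0$. Hence $\dim H^0(GC)\ge2$.

Let $Z\in\C_m$, let $V\subseteq H^0(GZ)$ be a subspace, and let $\alpha\colon V\to GZ$ induce the inclusion. The morphism $u\colon Z\to(V,Z,\alpha)$ has kernel $V$ on $H^0G$, and is injective on $H^iG$ for $i\ne0$. For $V=H^0(GZ)$, the morphism from the cocone of $u$ to $Z$ is a cover which vanishes on $H^i$ for all $i\ne0$. So $H$ is $n$-rigid for all $n$. If instead $V$ is a line, then $\Ker H(u)\in\A_H$ has a one-dimensional underlying vector space. It is not isomorphic to any $H(C)$, and so it is not in the essential image of any $Q_n$.

Here $\N_1=0$. Thus Theorem \ref{ThmFrac} and Theorem \ref{ThmMain}(1) apply to nonzero functors which cannot be obtained by annihilating a subcategory.
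\end{ex}

\section{Hearts of $n$-cotorsion pairs}

Put $\U_p^q=\U[p]*\dots*\U[q]$. An \emph{$n$-cotorsion pair} \cite{HZ} is a pair $(\U,\V)$ of additive subcategories, closed under direct summands, such that
\[ \C(\U,\V[i])=0\quad(1\le i\le n),\qquad\C=\U*\V_1^n=\U_{-n}^{-1}*\V. \]
Then $\U$ is the left orthogonal of $\V_1^n$, and $\V$ is the right orthogonal of $\U_{-n}^{-1}$. So both are closed under extensions. Put
\[ \W=\U\cap\V,\qquad\C^-=\U_{-n}^{-1}*\W,\qquad\C^+=\W*\V_1^n. \]
The \emph{heart} is $\underline{\HH}=(\C^+\cap\C^-)/\W$ (cf.\ \cite{N,MNO}). We compare it with $\D_n$ as a category, and do not discuss the additional structures of \cite{MNO}.

Let $H$ be the Abe--Nakaoka functor of the torsion pair $(\U[-n],\U[-n]^\perp)$. It is reduced by Remark \ref{RemReduced}. Take $F$ as in Proposition \ref{PropExist}, and put $Q=Q_n$.

\begin{lem}\label{LemCot}
$\ $
\begin{enumerate}
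\item $\V\subseteq\W*\V[1]$ and $\U\subseteq\U[-1]*\W$. In particular, $\C^-=\U_{-n}^0$.
\item $\U,\V\subseteq\N_n$, and $H$ is strongly $n$-rigid.
\item Every morphism from $\C^-$ to $\N_n$ factors through an object of $\U$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $V\in\V$, decomposing $V[-1]$ gives a triangle $V'\to Z\to V\to V'[1]$ with $Z\in\U_{1-n}^0$ and $V'\in\V$. Then $Z\in\V$, so $\C(\U[-j],Z)=0$ for $1\le j<n$. Hence $Z$ is a direct summand of an object of $\U$, and $Z\in\W$. The second inclusion is dual. The equality follows, since $\U[-1]$ is closed under extensions.

(2) For $0\le j<n$ we have $\V[-j]\subseteq\U[-n]^\perp$, so $\V\subseteq\N_n$. Also $H(\U[1-n])=0$. Since $\U[-j]\subseteq\U[-j-1]*\W[-j]$, descending induction gives $H(\U[-j])=0$ for $0\le j<n$. Finally, every object has a cover from $\U[-n]$, on which $H^1,\dots,H^n$ vanish.

(3) Let $N\in\N_n$ and $A\in\U_{-m}^0$, where $1\le m\le n$. It suffices to factor any morphism $A\to N$ through an object of $\U_{1-m}^0$. Take a triangle $U[-m]\to A\to A''\to U[1-m]$ with $U\in\U$ and $A''\in\U_{1-m}^0$. Since $H(N[m-n])=0$, Fact \ref{FactAN} shows that $U[-m]\to N$ factors through some $U'[1-m]$ with $U'\in\U$. Then $A\to N$ factors through the pushout of $A\leftarrow U[-m]\to U'[1-m]$. This pushout lies in $\U[1-m]*\U_{1-m}^0=\U_{1-m}^0$.
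\end{proof}

\begin{thm}\label{ThmCotorsion}
For any $n$-cotorsion pair on a small stable $\infty$-category $\C$, the functor $Q\colon\C\to\D^{[1-n,0]}$ is a localization. It induces an equivalence from the heart $\underline{\HH}$ to the homotopy category of $\D^{[1-n,0]}$.
\end{thm}
\begin{proof}
The first assertion follows from Lemma \ref{LemCot}(2) and Proposition \ref{PropLoc}. Since $Q(\W)=0$, we obtain a functor on $\underline{\HH}$. Let $A\in\C^-$ and $B\in\C^+$.

First we show faithfulness. If $f\colon A\to B$ satisfies $Q(f)=0$, then $f$ factors through $\N_n$ by Proposition \ref{PropLoc}, and hence through $\U$ by Lemma \ref{LemCot}(3). Since $\C(\U,\V_1^n)=0$, it factors through $\W$.

Next let $\beta\colon QA\to QB$. Apply Lemma \ref{LemApprox} to $(\beta,\id)\colon Q(A\oplus B)\to QB$. We obtain $f\colon A\to B'$ and a cofibration $s\colon B\to B'$ in $\Sigma_n$ with $\beta=Q(s)^{-1}Q(f)$. In the triangle
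\[ L[-1]\overset{d}{\longrightarrow}B\overset{s}{\longrightarrow}B'\overset{c}{\longrightarrow}L \]
we have $L\in\N_n$ and $Q(d)=0$. By Lemma \ref{LemCot}(3), $cf=va$ for some $a\colon A\to U$ and $v\colon U\to L$ with $U\in\U$. As $U[-1]\in\C^-$, the preceding paragraph shows that $d\circ v[-1]$ factors through $\W$. It is therefore zero, because $\C(\U[-1],\W)=0$. So $v=cu$ for some $u\colon U\to B'$. Then $c(f-ua)=0$, and $f-ua=sg$ for some $g\colon A\to B$. Since $QU=0$, we obtain $\beta=Q(g)$. This shows fullness.

Finally, every object of $\D_n$ is of the form $QC$. Take triangles
\[ X\to C\to V\to X[1],\qquad V'\to W\to V\to V'[1] \]
with $X\in\U_{-n}^{-1}$, $V,V'\in\V$ and $W\in\W$. The pullback $C^-$ of $C\to V\leftarrow W$ belongs to $\C^-$. In the triangle $V'\to C^-\to C\to V'[1]$, the last morphism factors through $V$. Since $V,V'\in\N_n$, the morphism $C^-\to C$ lies in $\Sigma_n$. Dually, there is a morphism $C^-\to C'$ in $\Sigma_n$ with $C'\in\C^+$, whose cone lies in $\U$. Then $C'\in\C^-*\U=\C^-$. Thus $C'\in\C^+\cap\C^-$ and $QC'\simeq QC$.
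\end{proof}

\end{document}
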